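\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amscd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tl}{\triangleleft}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
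\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\rl}[1]{Lemma \ref{L:#1}}
\newcommand{\rp}[1]{Proposition \ref{P:#1}}
\newcommand{\rt}[1]{Theorem \ref{T:#1}}
\newcommand{\rco}[1]{Corollary \ref{C:#1}}
\newcommand{\re}[1]{\ref{E:#1}}
\newcommand{\form}[1]{(\ref{Eq:#1})}

\begin{document}

\title{Yoneda lemma without the Segal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Yoneda embedding of an arbitrary simplicial space, or of a simplicial object in an $\infty$-topos. We find the optimal conditions on the Segal maps under which it is fully faithful, or $k$-connected on mapping spaces. Conversely, we show that the Segal condition is equivalent to the Yoneda lemma for all objects of diagrams.
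\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The Yoneda lemma for Rezk's Segal spaces \cite{Re} was proven by Kazhdan and Varshavsky \cite[Thm 2.3.9]{KV}. It has two parts. First, if $X$ is a Segal space and a presheaf $\al$ on $X$ is given by a left fibration $E\to X^{op}$, then the fiber $E_x$ is the space of maps from the representable presheaf $j_X(x)$ to $\al$. Second, the Yoneda embedding $j_X:X\to\fP(X)$ is fully faithful.

This theory has since been extended in several ways. Left fibrations were studied by Boavida de Brito \cite{Bo} and, over an arbitrary simplicial space $X$, by Rasekh \cite{Ra}, who showed that they depend only on the $\infty$-category generated by $X$. Martini \cite{Ma} proved the Yoneda lemma for complete Segal objects in any $\infty$-topos (see also \cite{CRS}), and Hinich \cite{Hi} proved it for enriched $\infty$-categories. These works provide a map $j_X$ for every simplicial object $X$, but give its full faithfulness only under the Segal condition.

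Our aim is to determine how much of this condition is needed. Let $\varphi_n:X_n\to X_1\times_{X_0}\ldots\times_{X_0}X_1$ be the Segal maps, let $y_X$ be the map induced by $j_X$ on mapping spaces, and let $\Si$ denote the fiberwise suspension. Let $\cL$ be a class of maps which contains the equivalences and is closed under compositions, colimits and base change. We prove, in every $\infty$-topos, that
\[
\Si^{n-2}\varphi_n\in\cL\ \text{ for all }n\geq 2\quad\Longrightarrow\quad y_X\in\cL.
\]
We also prove a parallel form of the first part of the Yoneda lemma, in which $X$ is arbitrary and $E\to X^{op}$ need not be a left fibration (\rt{yoneda}). For example, $y_X$ is $k$-connected if each $\varphi_n$ is $(k+2-n)$-connected. Also, $j_X$ is fully faithful for every simplicial space such that $\varphi_2$ is an equivalence and the other $\varphi_n$ are acyclic.

These hypotheses are optimal for every $\cL$ (\rt{opt}). One would also like a necessary and sufficient condition for a single $X$. We show that none can be stated in terms of the Segal maps alone (\rco{nocrit}), but that one exists if diagrams are allowed: $X$ is Segal if and only if the Yoneda embedding of each $X^{F[m]}$ is fully faithful. More precisely, the connectivities of these embeddings determine the failure of the Segal condition up to an error of one, which cannot be removed (\rt{conv}). Finally, we extend our estimate to the setting of $(\infty,d)$-categories (\rt{multi}).

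The closest earlier result we know is due to Simpson \cite[Thm 2.1]{Si}. By attaching cells, he obtained a connectivity estimate of the above shape for simplicial spaces with $X_0=\pt$ and $X_1$ connected (see \re{simpson} for the exact range). Our proof takes as input the Yoneda lemma for complete Segal objects and the necklace formula of Barkan and Steinebrunner \cite{BS}, which goes back to Dugger and Spivak \cite{DS}. The main step is to filter their colimit by the length of a necklace and to analyze the layers. Filtrations by length were used in a similar way by James \cite{Ja} and W\"arn \cite{Wa}. The idea of replacing connectivity by a class $\cL$ comes from Anel, Biedermann, Finster and Joyal \cite{ABFJ1,ABFJ2}.

The first section fixes notation and states the results we quote about Segal objects and left fibrations. In the second section we prove the Yoneda lemma, its optimality and its converse, postponing several auxiliary statements. The third section treats cubes and necklaces. The last one contains the remaining proofs and the multisimplicial case.

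\section{Preliminaries}

\subsection{Admissible classes}

\begin{Emp}\label{E:conv}
{\bf Conventions.} (a) We fix an $\infty$-topos $\cB$ (see \cite{Lu}). The main example is the $\infty$-category of spaces $Sp$. All limits and colimits are taken in the $\infty$-categorical sense. Recall that colimits in $\cB$ commute with base change, and that coproducts are disjoint.

(b) A functor $\mathcal I\to\mathcal J$ is {\em initial}, if the category $\mathcal I/j$ is weakly contractible for each $j\in\mathcal J$. For example, left adjoints are initial. Restriction along an initial functor changes neither limits of covariant functors nor colimits of contravariant ones (\cite[Thm 4.1.3.1]{Lu}).
\end{Emp}

\begin{Def}\label{D:adm}
A class $\cL$ of morphisms of $\cB$ is {\em admissible}, if it contains all equivalences and is closed under compositions, base change, and small colimits in $\Fun([1],\cB)$.
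\end{Def}

These are the ``acyclic classes'' of \cite{ABFJ2}. They are also closed under pushouts, retracts and countable compositions, since all of these can be written as colimits in $\Fun([1],\cB)$.

\begin{Emp}\label{E:susp}
{\bf Fiberwise suspension.} For $f:A\to B$ we denote by $\Si f$ the codiagonal $B\sqcup_A B\to B$. For $r\geq 0$, the iterate $\Si^r f$ is the fiberwise join of $f$ with the sphere $\bS^{r-1}$ (where $\bS^{-1}=\emptyset$), that is, the map
\[
A\sqcup_{\bS^{r-1}\times A}(\bS^{r-1}\times B)\to B.
\]
We denote by $\Si^{-r}\cL$ the class of all $f$ such that $\Si^r f\in\cL$.
\end{Emp}

\begin{Lem}\label{L:adm}
Let $\cL$ be admissible, and let $f:A\to B$ and $g:B\to C$ be morphisms.

(a) The classes $\Si^{-r}\cL$ are admissible, and $\cL\subset\Si^{-1}\cL\subset\Si^{-2}\cL\subset\ldots$.

(b) If $g\circ f$ and $\Si f$ belong to $\cL$, then so does $g$.

(c) If $g\circ f$ and the diagonal of $g$ belong to $\cL$, then so does $f$.

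(d) A morphism of cospans induces a map $U\times_W V\to U'\times_{W'}V'$ in $\cL$, provided that $U\to U'$, $V\to V'$ and the diagonal of $W\to W'$ belong to $\cL$.
\end{Lem}

\begin{proof}
(a) It suffices to treat $r=1$. The operation $\Si$ commutes with colimits and base change. The map $\Si(g\circ f)$ is the composition $C\sqcup_A C\to C\sqcup_B C\to C$ of a pushout of $\Si f$ and $\Si g$. Hence $\Si^{-1}\cL$ is admissible. It contains $\cL$, because $\Si f$ is the colimit of $\Id_B\leftarrow f\to\Id_B$.

(b) The map $g$ is the composition $B\to B\sqcup_A C\to C$ of pushouts of $g\circ f$ and $\Si f$. Assertion (c) is dual.

(d) Factor the map through $U\times_{W'}V$.
\end{proof}

\begin{Emp}\label{E:exadm}
{\bf Examples.} (a) The class of equivalences is admissible.

(b) A map of spaces is {\em $k$-connected}, if its fibers are $(k-1)$-connected. In a general $\cB$ we use this term for the $k$-connective maps of \cite[6.5.1]{Lu}. For $k\leq -1$ every map is $k$-connected. The $k$-connected maps form an admissible class. If $f$ is $k$-connected, then $\Si f$ is $(k+1)$-connected, and the diagonal of $f$ is $(k-1)$-connected. We write $\conn(f)\in\{-1,0,\ldots,\infty\}$ for the supremum of all $k$ such that $f$ is $k$-connected.

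(c) A map of spaces $f$ is {\em acyclic}, if its fibers have the integral homology of a point. For each $r\geq 1$ this holds if and only if $\Si^r f$ is an equivalence.

(d) The left class of every modality in the sense of \cite{ABFJ1} is admissible. An example is the class of maps of spaces whose fibers are killed by a given nullification functor.
\end{Emp}

\subsection{Segal objects}

\begin{Emp}\label{E:simp}
{\bf Notation.} (a) Set $s\cB:=\Fun(\Delta^{op},\cB)$. We regard objects of $\cB$ as constant simplicial objects, and simplicial sets as degree-wise discrete ones. As in \cite{KV}, the standard $n$-simplex is denoted by $F[n]$. Its {\em spine} $I[n]\subset F[n]$ is the union of the edges $\{i-1,i\}$.

(b) We write $X^K$ for the internal hom in $s\cB$, and set $X(K):=(X^K)_0$. Thus $X(F[n])=X_n$, and $K\mapsto X(K)$ sends pushouts of simplicial sets along inclusions to fiber products.

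(c) For $n\geq 2$ and $m\geq 1$ we have the restriction maps
\[
\varphi_n=\varphi_n(X):X_n\to X(I[n]),\qquad \psi_m=\psi_m(X):X_{m+1}\to X_1\times_{X_0}X_m,
\]
where $\psi_m$ corresponds to the faces $\{0,1\}$ and $\{1,\ldots,m+1\}$. The {\em Segal map} $\varphi_n$ is a composition of base changes of $\psi_{n-1},\ldots,\psi_1$.

(d) A morphism $f:X\to Y$ in $s\cB$ induces a map
\[
f^{\sharp}:X_1\to (X_0\times X_0)\times_{Y_0\times Y_0}Y_1
\]
over $X_0\times X_0$. For $\cB=Sp$ this is the family of maps $\map_X(x,y)\to\map_Y(f(x),f(y))$. We call $f$ {\em fully faithful}, if $f^{\sharp}$ is an equivalence.
\end{Emp}

\begin{Emp}\label{E:segal}
{\bf Segalification and completion.} (a) An object $X\in s\cB$ is {\em Segal}, if all $\varphi_n$ are equivalences, that is, if $X$ is local with respect to the maps $B\times I[n]\to B\times F[n]$, where $B\in\cB$. It is {\em complete Segal}, if it is also local with respect to the maps $B\times J\to B$, where $J$ is the nerve of the contractible groupoid with two objects.

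(b) We denote by $X\to LX$ and $X\to CX$ the universal maps to a Segal object and to a complete Segal object. We have $(LX)_0=X_0$ (see \rt{neck}), and we denote the map $X_1\to (LX)_1$ by $\eta_X$.

(c) If $W$ is a (complete) Segal object, then so is $W^K$ for every $K\in s\cB$. Indeed, one reduces to $K=B\times F[m]$ and applies \cite[Cor 7.3]{Re}. It follows that $C$ preserves finite products.

(d) Let $h:X\to Y^{F[1]}$ be a homotopy from $f$ to $g$. By (c), it extends to a map $LX\to (LY)^{F[1]}$, that is, to a natural transformation from $Lf$ to $Lg$. Its component at $x$ is the image of the edge $h(x)$ of $Y$.
\end{Emp}

The next result is \cite[Thm 7.7]{Re} for $\cB=Sp$ and \cite[Thm 1.2.13]{Lu2} in general.

\begin{Thm}\label{T:compl}
A morphism $f$ of Segal objects such that $Cf$ is an equivalence is fully faithful.
\end{Thm}

\subsection{Left fibrations}

\begin{Emp}\label{E:left}
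{\bf Notation.} (a) For a morphism $p:E\to Y$ in $s\cB$ and $n\geq 1$, the initial vertex of $F[n]$ induces a map
\[
\la_n=\la_n(p):E_n\to E_0\times_{Y_0}Y_n.
\]
We call $p$ a {\em left fibration}, if all $\la_n$ are equivalences (compare \cite[Lem 2.1.3]{KV}).

(b) A morphism is {\em left anodyne}, if it is left orthogonal to all left fibrations. By \cite[Prop 5.5.5.7]{Lu}, every morphism factors uniquely as a left anodyne map followed by a left fibration. Left anodyne maps are closed under compositions, pushouts and colimits. If $f$ and $g\circ f$ are left anodyne, then so is $g$.

(c) If $K\to K'$ is left anodyne in $sSp$, then $B\times K\to B\times K'$ is left anodyne in $s\cB$ for every $B\in\cB$.

(d) The nerve of an initial map of posets is left anodyne. Indeed, left fibrations over the nerve of a poset correspond to functors from it to $Sp$, and the space of sections is the limit. Also, $K\to\pt$ is left anodyne for every weakly contractible simplicial set $K$, because left fibrations over $\pt$ are constant.

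(e) As in \cite[2.3]{KV}, we denote by $X^{op}$ the opposite of $X$, and by $\pi_X:\cM(X)\to X^{op}\times X$ the twisted arrow object. Thus $\cM(X)_n=X([n]^{op}*[n])=X_{2n+1}$.
\end{Emp}

We use the known Yoneda lemma in the following form. It is due to \cite{KV} for $\cB=Sp$, and consists of the two main theorems of \cite{Ma} in general.

\begin{Thm}\label{T:known}
There exists a large complete Segal object $\fS$ such that the following holds for every complete Segal object $W\in s\cB$.

(a) Morphisms $W\to\fS$ correspond, naturally in $W$, to left fibrations over $W$.

(b) The map $\pi_W$ is a left fibration, and the corresponding morphism $j_W:W\to\fP(W):=\fS^{W^{op}}$ is fully faithful.

(c) If $\al:W^{op}\to\fS$ corresponds to $G\to W^{op}$, then
\[
\map(j_W(-),\al):=W_0\times_{\fP(W)_0}\fP(W)_1\times_{\fP(W)_0}\{\al\}
\]
is canonically equivalent to $G_0$ over $W_0$.
\end{Thm}

\section{The Yoneda lemma}

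\subsection{The Yoneda embedding}

\begin{Emp}\label{E:yoneda}
{\bf Construction.} Let $X\in s\cB$ be arbitrary.

(a) Set $\fP(X):=\fS^{X^{op}}$. By \re{segal} (c), the restriction $\fP(CX)\to\fP(X)$ is an equivalence. The {\em Yoneda embedding} $j_X$ is the composition $X\to CX\to\fP(CX)\simeq\fP(X)$. We set $y_X:=j_X^{\sharp}$.

(b) The map $LX\to CX\to\fP(X)$ is fully faithful by Theorems \ref{T:compl} and \ref{T:known}. Hence $y_X$ is identified with $\eta_X:X_1\to(LX)_1$.

(c) Let $p:E\to X^{op}$ be any morphism. Factor $E\to(CX)^{op}$ as a left anodyne map $E\to\wh E$ followed by a left fibration $\wh p:\wh E\to (CX)^{op}$. We call the presheaf $\al_p\in\fP(X)$ corresponding to $\wh p$ the {\em presheaf generated by $p$}. By \rt{known} (c), we get a map
\[
y_p:E_0\to X_0\times_{(CX)_0}\wh E_0\simeq\map(j_X(-),\al_p)
\]
over $X_0$. For $\cB=Sp$ this is the family of maps $(E_x)_0\to\map_{\fP(X)}(j_X(x),\al_p)$.
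\end{Emp}

Let us check that $j_X$ is still given by twisted arrows, as in \cite{KV}.

\begin{Lem}\label{L:tw}
For every $X\in s\cB$, the morphism $X^{op}\times X\to\fS$ adjoint to $j_X$ is the presheaf generated by $\pi_X$.
\end{Lem}

\begin{proof}
Since $C(X^{op}\times X)=(CX)^{op}\times CX$, we have to show that $\cM(X)\to\cM(CX)$ is left anodyne. The map $X\to CX$ is obtained from the maps of \re{segal} (a) by compositions, pushouts and colimits (\cite[Prop 5.5.5.7]{Lu}). The functor $\cM$ preserves colimits, and $\cM(B\times K)=B\times\cM(K)$. So it suffices to consider $\cM(I[n])\to\cM(F[n])$ and $\cM(J)\to\pt$.

Now $\cM(F[n])$ is the nerve of the poset of intervals $[a,b]\subset[n]$, ordered by inclusion, and $\cM(I[n])$ is the nerve of the subposet given by $b-a\leq 1$. The elements of this subposet contained in a given interval form a zigzag, so the inclusion is initial. Finally, $\cM(J)$ is the nerve of a contractible groupoid. In both cases \re{left} (d) applies.
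\end{proof}

The following is our main result.

\begin{Thm}\label{T:yoneda}
Let $\cL$ be an admissible class, and let $X\in s\cB$ be arbitrary.

(a) Let $p:E\to X^{op}$ be a morphism such that $\Si^{n-1}\la_n(p)\in\cL$ for all $n\geq 1$. Then $y_p\in\cL$.

(b) Assume that $\Si^{n-2}\varphi_n(X)\in\cL$ for all $n\geq 2$. Then $y_X\in\cL$.
\end{Thm}

When $X$ is Segal, $p$ is a left fibration and $\cL$ is the class of equivalences, this is the usual Yoneda lemma. By \re{exadm}, the theorem also has the following special cases.

\begin{Cor}\label{C:yoneda}
(a) If each $\la_n(p)$ is $(k+1-n)$-connected, then $y_p$ is $k$-connected. If each $\varphi_n(X)$ is $(k+2-n)$-connected, then $y_X$ is $k$-connected.

(b) Let $\cB=Sp$. If $\la_1(p)$ is an equivalence and all $\la_n(p)$ are acyclic, then $y_p$ is an equivalence. If $\varphi_2(X)$ is an equivalence and all $\varphi_n(X)$ are acyclic, then $j_X$ is fully faithful.
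\end{Cor}

\begin{Emp}\label{E:cubes}
{\bf Cubes and necklaces.} (a) Let $V$ be a non-empty finite set. A {\em $V$-cube} is a contravariant functor $P$ from the poset of subsets of $V$ to $\cB$. Its {\em corner map} is
\[
\kappa(P):\colim_{S\neq\emptyset}P(S)\to P(\emptyset).
\]
We call $P$ {\em degenerate}, if there exists $v\in V$ such that $P(S)\to P(S\sm\{v\})$ is an equivalence for all $S$.

(b) Let $n\geq 1$ and $S\subset\{1,\ldots,n-1\}$. We call the elements of $[n]\sm S$ {\em joints}. A face of $F[n]$ spanned by an interval between two consecutive joints is called a {\em bead}. The union of the beads is the {\em necklace} $T_{n,S}\subset F[n]$ of {\em length} $n$. We also set $T_{0,\emptyset}:=F[0]$.

(c) We have $T_{n,\emptyset}=I[n]$, and each bead of $T_{n,S}$ has dimension at most $|S|+1$. For $X\in s\cB$ and $n\geq 2$, the rule $P_n^X(S):=X(T_{n,S})$ defines a $\{1,\ldots,n-1\}$-cube. It lies over $X_0\times X_0$ by means of the first and the last vertex.
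\end{Emp}

The proof rests on three statements, which are proven in \re{pfcube}, \re{pffilt} and \re{pfcone}.

\begin{Lem}\label{L:cube}
Let $\cL$ be admissible, and let $u:P\to P'$ be a morphism of $V$-cubes. Assume that $P'$ is degenerate, that $u_{\emptyset}$ is an equivalence, and that $\Si^{|S|-1}u_S\in\cL$ for all $S\neq\emptyset$. Then $\kappa(P)\in\cL$.
\end{Lem}

\begin{Prop}\label{P:filt}
For every $X\in s\cB$, the map $\eta_X$ is the composition of a sequence $X_1=\Phi_1\to\Phi_2\to\ldots$ in $\cB/(X_0\times X_0)$, in which each $\Phi_{n-1}\to\Phi_n$ is a pushout of $\kappa(P_n^X)$.
\end{Prop}

\begin{Prop}\label{P:cone}
For every $p:E\to X^{op}$ there exist $Z\in s\cB$ and a point $o:\pt\to Z_0$ with the following properties, where all fibers are taken with respect to the initial vertex.

(a) Each map $\{o\}\times_{Z_0}\psi_m(Z)$ is a coproduct of $\la_m(p)$ and an equivalence.

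(b) The map $y_p$ is a base change of $\{o\}\times_{Z_0}\eta_Z$.
\end{Prop}

\begin{proof}[Proof of \rt{yoneda}]
(b) By \re{yoneda} (b) and \rp{filt}, it suffices to show that $\kappa(P_n^X)\in\cL$ for each $n\geq 2$. Let $P'$ be the constant cube with value $X(I[n])$, and let $u:P_n^X\to P'$ be the restriction. For $S\neq\emptyset$, the map $u_S$ is a composition of base changes of maps $\varphi_b$, one for each bead of dimension $b\geq 2$. Since $b-2\leq|S|-1$, \rl{adm} (a) shows that these $\varphi_b$, and hence $u_S$, belong to $\Si^{-(|S|-1)}\cL$. Thus \rl{cube} applies.

(a) Take $(Z,o)$ as in \rp{cone}. It suffices to show that $\{o\}\times_{Z_0}\eta_Z\in\cL$. By \rp{filt}, this map is a countable composition of pushouts of the corner maps of the cubes $P:=\{o\}\times_{Z_0}P_n^Z$.

Consider the degenerate cube $P'(S):=P(S\sm\{1\})$ and the restriction $u:P\to P'$. If $1\notin S$, then $u_S$ is the identity. If $1\in S$, then the first bead of $T_{n,S}$ is $F[m+1]$ for some $1\leq m\leq|S|$. In $T_{n,S\sm\{1\}}$ this bead is replaced by its faces $\{0,1\}$ and $\{1,\ldots,m+1\}$. Hence $u_S$ is a base change of $\{o\}\times_{Z_0}\psi_m(Z)$, so it belongs to $\Si^{-(m-1)}\cL\subset\Si^{-(|S|-1)}\cL$. By \rl{cube}, we get $\kappa(P)\in\cL$.
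\end{proof}

\subsection{Optimality}

The suspensions in \rt{yoneda} actually occur as Yoneda maps. This is the content of the next proposition, proven in \re{pfmodels}.

\begin{Prop}\label{P:models}
Let $f$ be a morphism in $\cB$.

(a) For every $n\geq 1$ there exists $p:E\to X^{op}$ such that each $\la_m(p)$ is a coproduct of equivalences and copies of $f$, the map $\la_m(p)$ is an equivalence for $m<n$, and $y_p$ is a coproduct of $\Si^{n-1}f$ and an equivalence.

(b) For every $n\geq 2$ there exists $X\in s\cB$ such that each $\varphi_m(X)$ is a coproduct of equivalences and copies of $f$, the map $\varphi_m(X)$ is an equivalence for $m<n$, and $y_X$ is a coproduct of $\Si^{n-2}f$ and an equivalence.
\end{Prop}

\begin{Thm}\label{T:opt}
Let $\cL$ and $\cL_1\subset\cL_2\subset\ldots$ be admissible classes.

(a) We have $y_p\in\cL$ for every $p$ such that all $\la_n(p)\in\cL_n$, if and only if $\Si^{n-1}\cL_n\subset\cL$ for all $n\geq 1$.

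(b) We have $y_X\in\cL$ for every $X$ such that all $\varphi_n(X)\in\cL_n$, if and only if $\Si^{n-2}\cL_n\subset\cL$ for all $n\geq 2$.
\end{Thm}

\begin{proof}
The ``if'' assertions are \rt{yoneda}. For the converse in (b), let $f\in\cL_n$, and take $X$ from \rp{models} (b). Then $\varphi_m(X)\in\cL_m$ for all $m$, so $y_X\in\cL$. Hence its base change $\Si^{n-2}f$ belongs to $\cL$. The proof of (a) is the same.
\end{proof}

\begin{Emp}\label{E:remopt}
{\bf Remarks.} (a) Nothing is lost by assuming that the $\cL_n$ increase. Indeed, $\varphi_n$ is a retract of $\varphi_{n+1}$, and $\la_n$ is a retract of $\la_{n+1}$, so one can always replace $\cL_n$ by $\bigcap_{m\geq n}\cL_m$.

(b) Let $c_2\geq c_3\geq\ldots\geq -1$. Among all simplicial spaces with $\conn(\varphi_n)\geq c_n$ for all $n$, the least value of $\conn(y_X)$ is exactly $\min_n(c_n+n-2)$. To attain a finite minimum, take $f$ to be $\bS^{c_n}\to\pt$ for a minimizing $n$.

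(c) Similarly, the hypotheses of \rco{yoneda} (b) are the weakest hypotheses of the form $\la_n\in\cL_n$ or $\varphi_n\in\cL_n$ which imply its conclusions.
\end{Emp}

\begin{Emp}\label{E:label}
{\bf Labelled simplices.} Let $A$ be a pointed Kan complex, and $n\geq 1$. For a finite simplicial set $K$, consider the space of functions $a:K_n\to A$ which send degenerate simplices to the base point. It is a product of copies of $A$, indexed by the non-degenerate $n$-simplices of $K$. This construction is contravariant in $K$ and sends pushouts along inclusions to homotopy pullbacks. Hence it has the form $K\mapsto R(K)$ for a simplicial space $R=R_{n,A}$.
\end{Emp}

\begin{Lem}\label{L:label}
Let $R=R_{n,A}$ and $m<n$. Then $L(R^{F[m]})\simeq\pt$.
\end{Lem}

\begin{proof}
Given $a\in R(K)$ and $t:K\to F[1]$, define $a^t\in R(K)$ as follows: $a^t(\sigma)=a(\sigma)$ if $t$ maps all vertices of $\sigma$ to $1$, and $a^t(\sigma)$ is the base point otherwise. This is natural in $K$. It defines a pointed homotopy $R\times F[1]\to R$ from the constant map to the identity, and hence such a homotopy for $Y:=R^{F[m]}$.

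Since $m<n$, we have $Y_0=\pt$. By \re{segal} (d), we get a natural transformation from the constant endomorphism of $LY$ to $\Id_{LY}$, whose only component is an identity. Thus the identity of $(LY)_1$ is homotopic to a constant map.
\end{proof}

\begin{Cor}\label{C:nocrit}
There exist simplicial sets $R$ and $R'$ such that the maps $\varphi_l(R)$ and $\varphi_l(R')$ are isomorphic for all $l$, and $j_R$ is fully faithful, while $j_{R'}$ is not.
\end{Cor}

\begin{proof}
Let $R:=R_{2,\bZ}$, so that $R_l$ is the group of normalized cochains $C^2(F[l],\bZ)$. Let $R'_l:=Z^2(F[l],\bZ)\times Z^3(F[l],\bZ)$ be the product of the groups of normalized cocycles. Since $H^3(F[l],\bZ)=0$, the sets $R_l$ and $R'_l$ are in bijection. Both are points for $l\leq 1$, so the Segal maps are isomorphic.

By \rl{label}, $\eta_R$ is an equivalence. If $\eta_{R'}$ were one, we would have $LR'\simeq\pt$. But constant simplicial spaces are Segal, so $L$ does not change the geometric realization, and $|R'|=K(\bZ,2)\times K(\bZ,3)$.
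\end{proof}

\begin{Emp}\label{E:simpson}
{\bf Remark.} Let $R=R_{1,\bS^k}$ with $k\geq 1$. Then $R_0=\pt$, the space $R_1=\bS^k$ is connected, all Segal maps are $k$-connected, and $LR\simeq\pt$. So \rco{yoneda} (a) is sharp even in the setting of \cite{Si}. In particular, the range stated in \cite[Thm 2.1 and Cor 2.2]{Si}, which includes injectivity on $\pi_k$, has to be lowered by one.
\end{Emp}

\subsection{The converse}

\begin{Emp}\label{E:st}
{\bf Notation.} For $X\in s\cB$ we set
\[
s(X):=\inf_{n\geq 2}\big(\conn(\varphi_n(X))+n-2\big),\qquad
t(X):=\inf_{m\geq 0}\big(\conn(y_{X^{F[m]}})+m\big).
\]
\rco{yoneda} (a) says that $\conn(y_X)\geq s(X)$.
\end{Emp}

\begin{Thm}\label{T:conv}
Let $X\in s\cB$.

(a) If the Yoneda embedding of $X^{F[m]}$ is fully faithful, then $\varphi_n(X)$ is an equivalence for all $n\leq m+1$. In particular, $X$ is Segal if and only if the Yoneda embedding of $X^{F[m]}$ is fully faithful for every $m$.

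(b) We have $s(X)\leq t(X)\leq s(X)+1$.

(c) Let $\cB=Sp$. For no $m\geq 0$ can the bound $m+1$ in (a) be increased. For every $k\geq 0$, both $(k,k)$ and $(k,k+1)$ occur as values of $(s(X),t(X))$.
\end{Thm}

We need two lemmas. The first one is proven in \re{pfexp}.

\begin{Lem}\label{L:exp}
We have $s(X^{F[m]})\geq s(X)-m$.
\end{Lem}

\begin{Lem}\label{L:rho}
Let $m\geq 1$ and $Y:=X^{F[m]}$. There exist composable morphisms $\rho$ and $\eta'$ such that $\psi_m(X)$ is a retract of $\rho$, the map $\eta'$ is a base change of $\eta_X$, and $\eta'\circ\rho$ is a base change of $\eta_Y$.
\end{Lem}

\begin{proof}
Let $c:X\to Y$ be the constant diagram map, and let $e:Y\to X$ be the evaluation at $0$, so that $e\circ c=\Id$. Consider the commutative diagram
\[
\begin{CD}
X_0\times_{Y_0}Y_1 @>>> X_0\times_{Y_0}(LY)_1\\
@V\rho VV @V\bar\rho VV\\
X_1\times_{X_0}Y_0 @>\eta'>> (LX)_1\times_{X_0}Y_0,
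\end{CD}
\]
whose vertical arrows send an edge $f:c(x)\to y$ to the pair $(e(f),y)$. The horizontal arrows are base changes of $\eta_Y$ and $\eta_X$.

We claim that $\bar\rho$ is an equivalence. The map $[m]\times[1]\to[m]$, $(i,j)\mapsto ij$, induces a homotopy from $c\circ e$ to $\Id_Y$. Let $\epsilon$ be the corresponding natural transformation of endomorphisms of $LY$ (see \re{segal} (d)). Its components $\epsilon_{c(x)}$ and the morphisms $e(\epsilon_y)$ are identities.

Fix $B\in\cB$ and objects $x$ and $y$ of the Segal spaces $\Map(B,LX)$ and $\Map(B,LY)$. It suffices to show that $e:\map(c(x),y)\to\map(x,e(y))$ is an equivalence. In the other direction we have the map $g\mapsto\epsilon_y\circ c(g)$. The two compositions are
\[
f\mapsto \epsilon_y\circ c(e(f))\simeq f\circ\epsilon_{c(x)}\qquad\text{and}\qquad g\mapsto e(\epsilon_y)\circ g.
\]
Both are equivalences, which proves the claim.

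Finally, let $K$ be obtained from $F[m]\times F[1]$ by collapsing $F[m]\times\{0\}$ to a point, and let $K'\subset K$ be the union of $\{0\}\times F[1]$ and $F[m]\times\{1\}$. Then $\rho$ is the restriction $X(K)\to X(K')$. As in \cite[Lem 2.1.3]{KV}, consider the maps $F[m+1]\to K\to F[m+1]$, given by $0\mapsto(0,0)$, $i+1\mapsto(i,1)$ and by $(i,j)\mapsto(i+1)j$. Their composition is the identity, and they identify $K'$ with the union of the faces $\{0,1\}$ and $\{1,\ldots,m+1\}$. Hence $\psi_m$ is a retract of $\rho$.
\end{proof}

\begin{proof}[Proof of \rt{conv}]
(a) For $l\leq m$, the object $X^{F[l]}$ is a retract of $X^{F[m]}$, so $\eta_{X^{F[l]}}$ is an equivalence. By \rl{rho}, the maps $\psi_1,\ldots,\psi_m$ are equivalences, hence so are $\varphi_2,\ldots,\varphi_{m+1}$. Conversely, if $X$ is Segal, then so is each $X^{F[m]}$.

(b) The first inequality follows from \rl{exp} and \rco{yoneda} (a). For the second one, let $k\leq t(X)$ be an integer, and let $m\geq 1$. In the notation of \rl{rho}, the map $\eta'\circ\rho$ is $(k-m)$-connected, and $\eta'$ is $k$-connected. By \rl{adm} (c), the map $\rho$, and hence $\psi_m$, is $(k-m)$-connected. Therefore each $\varphi_n$ is $(k-n+1)$-connected, that is, $s(X)\geq k-1$.

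(c) Let $R=R_{n,\bS^k}$. Each Segal map of each $R^{F[m]}$ is a projection whose fiber is a power of $\bS^k$. So it is $k$-connected, and hence so is each $y_{R^{F[m]}}$. If $n\geq 2$, then $\varphi_n(R)$ is the map $\bS^k\to\pt$.

If $n=m+2$, then $(R^{F[m]})_1=R(F[m]\times F[1])=\pt$. Thus $y_{R^{F[m]}}$ is an equivalence by \rl{label}, while $\varphi_{m+2}(R)$ is not. This proves the first assertion. For $n=2$ it also shows that $s(R)=k$ and $t(R)\geq k+1$, so $t(R)=k+1$ by (b). If $n=1$, then $y_R$ is the map $\bS^k\to\pt$ by \rl{label}, so $s(R)=t(R)=k$.
\end{proof}

\section{Cubes and necklaces}

\subsection{Corner maps}

\begin{Emp}\label{E:attach}
{\bf Attaching a simplex.} Let $P$ be a $V$-cube, and let $K$ be a simplicial complex on $V$, viewed as a poset of non-empty subsets of $V$. Set $P_K:=\colim_{S\in K}P(S)$.

Let $S\in K$ be maximal, and put $K':=K\sm\{S\}$ and $r:=|S|-1$. The nerve of the poset of proper non-empty subsets of $S$ is a sphere $\bS^{r-1}$. The nerve of $K$ is obtained from that of $K'$ by attaching the cone over this sphere, with vertex $S$. Write the cone as a quotient of the cylinder, and decompose the colimit accordingly (\cite[Prop 4.4.2.2]{Lu}). We get an equivalence
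\begin{equation}\label{Eq:attach}
P_K\simeq P_{K'}\sqcup_{\bS^{r-1}\times P(S)}P(S),
\end{equation}
natural in $P$.
\end{Emp}

\begin{Emp}\label{E:pfcube}
{\bf Proof of \rl{cube}.} First we show that $\kappa(P')$ is an equivalence. Choose $v$ as in \re{cubes} (a), and let $q$ be the map $S\mapsto S\sm\{v\}$ from non-empty subsets of $V$ to all subsets of $V\sm\{v\}$. It has a right adjoint $S\mapsto S\cup\{v\}$, so it is initial. Since $P'\simeq P'\circ q$ on non-empty subsets, we get
\[
\colim_{S\neq\emptyset}P'(S)\simeq\colim_{S\subset V\sm\{v\}}P'(S)\simeq P'(\emptyset).
\]

As $u_\emptyset$ is an equivalence, it remains to show that $u_K:P_K\to P'_K$ belongs to $\cL$ when $K$ consists of all non-empty subsets of $V$. We prove this for every $K$ by induction, starting from $K=\emptyset$. By \form{attach}, the map $u_K$ factors as
\[
P_K\to P'_{K'}\sqcup_{\bS^{r-1}\times P(S)}P(S)\to P'_K.
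\]
The first arrow is a pushout of $u_{K'}$. By \re{susp}, the second one is a pushout of $\Si^r u_S$. Both belong to $\cL$. \qed
\end{Emp}

\subsection{The length filtration}

\begin{Emp}\label{E:nec}
{\bf Categories of necklaces.} (a) Let $\cN$ be the category whose objects are the necklaces $T_{n,S}$, $n\geq 0$, and whose morphisms are the maps of simplicial sets preserving the first and the last vertex. Explicitly, a morphism $T_{n,S}\to T_{n',S'}$ is a monotone map $g:[n]\to[n']$, preserving the endpoints, such that every joint of the target is the image of a joint of the source.

(b) Let $\cN_+\subset\cN$ be the subcategory of necklaces of positive length and injective morphisms. Let $\cN_n\subset\cN_+$ be the full subcategory of necklaces of length at most $n$. For $n\geq 2$, let $\cN'_n\subset\cN_n$ be the full subcategory obtained by removing the object $I[n]$.
\end{Emp}

The next result is \cite[Thm A]{BS}, together with its extension to $\infty$-topoi in \cite[1.3]{BS}.

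\begin{Thm}\label{T:neck}
For every $X\in s\cB$ we have $(LX)_0\simeq X_0$, and $(LX)_1\simeq\colim_{T\in\cN^{op}}X(T)$ over $X_0\times X_0$. The map $\eta_X$ is the structure map corresponding to $T=F[1]$.
\end{Thm}

\begin{Lem}\label{L:init}
(a) The inclusion $\cN_+\to\cN$ is initial.

(b) The inclusion $\cN_{n-1}\to\cN'_n$ is initial for every $n\geq 2$.
\end{Lem}

\begin{proof}
(a) Let $T\in\cN$ have length $l$. Let $\cD$ be the category of monotone maps $g:[n]\to[l]$, $n\geq 1$, whose image contains all joints of $T$. Its morphisms are the monotone injections over $[l]$ which preserve the endpoints.

Forgetting the joints of the source gives a functor $\cN_+/T\to\cD$. It is a coCartesian fibration: the pushforward along $\iota:[n]\to[n']$ of a necklace with set of joints $N$ is the necklace with set of joints $\iota(N)$. The fiber over $g:[n]\to[l]$ is a poset with least element $I[n]$. By Quillen's Theorem A, it remains to show that $\cD$ is weakly contractible.

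If $l=0$, then $[1]\to[0]$ is an initial object of $\cD$. If $l>0$, then the functor $g\mapsto(g^{-1}(v))_{v}$ identifies $\cD$ with a product $\prod_{v\in[l]}\cD_v$ of categories of finite totally ordered sets and injections. There are three cases.

\noindent $\bullet$ If $v$ is not a joint, then the empty set is allowed, and it is initial in $\cD_v$.

\noindent $\bullet$ If $v=0$ (resp. $v=l$), then the sets are non-empty, and morphisms preserve the least (resp. greatest) element. The one-point set is initial.

\noindent $\bullet$ If $v$ is any other joint, then $\cD_v$ is the subcategory of injections in $\Delta$. It is weakly contractible by \cite[Lem 6.5.3.7]{Lu}.

(b) If $T\in\cN_{n-1}$, then $\cN_{n-1}/T$ has a final object. Otherwise $T$ has length $n$, and its set of joints $N$ differs from $[n]$. An object of $\cN_{n-1}/T$ is determined by the images $N'$ and $U$ of its sets of joints and of vertices. So $\cN_{n-1}/T$ is the poset of pairs $(N',U)$ with $N\subset N'\subset U\subsetneq[n]$, where $(N'_1,U_1)\leq(N'_2,U_2)$ if $N'_1\supset N'_2$ and $U_1\subset U_2$. The inequalities $(N',U)\leq(N,U)\geq(N,N)$ contract its nerve.
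\end{proof}

\begin{Emp}\label{E:pffilt}
{\bf Proof of \rp{filt}.} Set $\Phi_n:=\colim_{T\in\cN_n^{op}}X(T)$. The category $\cN_1$ consists of $F[1]$ and its identity, so $\Phi_1=X_1$. Since $\cN_+$ is the increasing union of the $\cN_n$, \rt{neck} and \rl{init} (a) show that $\eta_X$ is the composition of the sequence $\Phi_1\to\Phi_2\to\ldots$.

Let $n\geq 2$, and let $\cQ\subset\cN_n$ be the full subcategory of necklaces of length $n$. It is the poset of subsets of $\{1,\ldots,n-1\}$, with least element $I[n]$. In $\cN_n$, the only morphism with target $I[n]$ is the identity, and each morphism with source in $\cQ$ has its target in $\cQ$. Hence every chain of morphisms either avoids $I[n]$ or lies in $\cQ$. In other words, the nerve of $\cN_n$ is the union of the nerves of $\cN'_n$ and $\cQ$. They meet in the nerve of the poset of non-empty subsets.

By \cite[Prop 4.4.2.2]{Lu} and \rl{init} (b), we get a pushout square
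\[
\begin{CD}
\colim_{S\neq\emptyset}X(T_{n,S}) @>>> \Phi_{n-1}\\
@V\kappa(P_n^X)VV @VVV\\
X(I[n]) @>>> \Phi_n
\end{CD}
\]
over $X_0\times X_0$. \qed
\end{Emp}

\section{Complements}

\subsection{Proofs}

We begin with a cone construction, borrowed from Lurie's straightening functor \cite[2.2.1]{Lu}.

\begin{Emp}\label{E:cone}
{\bf Cones.} (a) For $E\in s\cB$, let $E^{\tl}$ be the join of a point $o$ with $E$. Thus $(E^{\tl})_n=\pt\sqcup E_0\sqcup\ldots\sqcup E_n$, where the summand $E_i$ consists of the simplices with exactly $n-i$ vertices at $o$.

The functor $E\mapsto(E^{\tl},o)$ is left adjoint to the functor $(W,w)\mapsto W_{w/}$, where $(W_{w/})_n:=\{w\}\times_{W_0}W_{n+1}$. Under this adjunction, restriction to $E\subset E^{\tl}$ corresponds to composition with the projection $d_0:W_{w/}\to W$. This projection is a left fibration when $W$ is Segal.

(b) For $p:E\to Y$ we set $Z(p):=E^{\tl}\sqcup_E Y$. Then $Z(p)_0=\{o\}\sqcup Y_0$, and in general $Z(p)_n=\pt\sqcup E_0\sqcup\ldots\sqcup E_{n-1}\sqcup Y_n$. Decompose $Z(p)_{m+1}$ according to whether at least two vertices, exactly one vertex, or no vertex lies at $o$. This gives
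\begin{equation}\label{Eq:cone}
\psi_m(Z(p))=\Id\sqcup\la_m(p)\sqcup\psi_m(Y).
\end{equation}
\end{Emp}

\begin{Emp}\label{E:pfcone}
{\bf Proof of \rp{cone}.} Put $Y:=X^{op}$ and $Z:=Z(p)$. Then (a) follows from \form{cone}.

Let $\wh p:\wh E\to CY$ be as in \re{yoneda} (c). By \form{cone}, the object $Z(\wh p)$ is Segal. The map $Z\to Z(\wh p)$ is a composition of a pushout of $Y\to CY$ and a pushout of
\[
i:E^{\tl}\sqcup_E\wh E\to\wh E^{\tl}.
\]
By \re{cone} (a), extending a map to a Segal object $W$ along $i$ is the same as solving a lifting problem for the left anodyne map $E\to\wh E$ and a left fibration $W_{w/}\to W$. The space of solutions is contractible. Hence $C$ inverts $i$, and therefore it inverts $Z\to Z(\wh p)$.

By \rt{compl}, the map $LZ\to Z(\wh p)$ is fully faithful. So the restriction of $\eta_Z$ to $\{o\}\times Y_0\subset Z_0\times Z_0$ is the map $E_0\to Y_0\times_{(CY)_0}\wh E_0$, which is $y_p$. \qed
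\end{Emp}

\begin{Emp}\label{E:pfmodels}
{\bf Proof of \rp{models}.} Let $f:A\to B$. Set $O:=\{n\}$ in case (a), and $O:=\{0,n\}$ in case (b). Put $V:=[n]\sm O\neq\emptyset$ and $r:=|V|-1$. Call a morphism of $s\cB$ {\em negligible}, if it is left anodyne in case (a), and if it is inverted by $L$ in case (b). Negligible maps are closed under pushouts and colimits. If $g_1$ and $g_2\circ g_1$ are negligible, then so is $g_2$.

Let $Q\subset F[n]$ be the union of the faces not containing $O$. For $S\subset V$, let $F_S\subset F[n]$ be the face spanned by $S\cup O$. We claim that the map
\begin{equation}\label{Eq:negl}
A'\times(Q\cap F_S)\to A'\times F_S
\end{equation}
is negligible for every $A'\in\cB$ and $S\neq\emptyset$. In case (a) this holds because $Q\cap F_S$ is a face of $F_S$ with the same initial vertex. In case (b), $Q\cap F_S$ is the union of the first and the last facets of $F_S\cong F[l]$, where $l\geq 2$, and $W_l\simeq W_{l-1}\times_{W_{l-2}}W_{l-1}$ for every Segal object $W$.

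For a $V$-cube $P$ in $\cB/B$, define a simplicial object $D(P)$ over $B\times F[n]$ by $D(P)_m:=\coprod_{\tau:[m]\to[n]}D(P)_{\tau}$, where
\[
D(P)_{\tau}:=P(\im\tau\sm O)\ \text{ if }O\subset\im\tau,\qquad D(P)_\tau:=B\ \text{ otherwise.}
\]
As a functor to objects under $B\times Q$, the construction $D$ preserves colimits. Let $P_{S,A'}$ be the cube equal to $A'\in\cB/B$ on subsets of $S$ and to $\emptyset$ elsewhere. Then $B\times Q\to D(P_{S,A'})$ is a pushout of \form{negl}.

Now define $P$ by $P(V):=A$, by $P(S):=B$ for $\emptyset\neq S\neq V$, and by $P(\emptyset):=\colim_{S\neq\emptyset}P(S)$. By \form{attach}, the map $P(\emptyset)\to B$ is $\Si^r f$. Since $P$ is left Kan extended from non-empty subsets, it is obtained by colimits from cubes $P_{S,A'}$ with $S\neq\emptyset$. Hence $B\times Q\to D:=D(P)$ is negligible. So is $B\times Q\to B\times F[n]$, by \form{negl} for $S=V$. Thus the projection $p:D\to B\times F[n]$ is negligible. Note that its target is a complete Segal object.

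In case (a), take $X:=(B\times F[n])^{op}$ and $E:=D$. Then $\wh E=B\times F[n]$. So $y_p=p_0$ is a coproduct of $\Si^{n-1}f$ and identities. The component of $\la_m(p)$ over $\tau$ is $D_{\tau}\to D_{\tau(0)}$. It is the identity if $\im\tau=O$, and the projection $D_{\tau}\to B$ otherwise.

In case (b), take $X:=D$. Then $LX=B\times F[n]$. So $y_X=p_1$ is a coproduct of $\Si^{n-2}f$ and identities. If $\im\tau=O$, then exactly one edge of the spine of $\tau$ is $\{0,n\}$, and the component of $\varphi_m$ over $\tau$ is an equivalence. Otherwise no such edge exists, and this component is the projection $D_{\tau}\to B$.

In both cases the component over $\tau$ is $f$ when $\tau$ is surjective, and an equivalence when it is not. There are no surjections $[m]\to[n]$ for $m<n$. \qed
\end{Emp}

\begin{Emp}\label{E:pfexp}
{\bf Proof of \rl{exp}.} Since $F[m]$ is a retract of $F[1]^m$, we may assume that $m=1$. Let $k\leq s(X)$ be an integer. We have to show that
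\[
\theta_n:X(F[n]\times F[1])\to X(I[n]\times F[1])
\]
is $(k+1-n)$-connected for each $n\geq 2$.

Let first $n\geq 3$. By \rco{yoneda} (a), the map $X_1\to(LX)_1$ is $k$-connected. For $l\geq 2$, the map $X_l\to(LX)_l$ is the composition of $\varphi_l$ and $X(I[l])\to LX(I[l])$, so it is $(k+2-l)$-connected.

The prism $F[n]\times F[1]$ is obtained by successively gluing copies of $F[n+1]$ along copies of $F[n]$. By \rl{adm} (d), the map $X(F[n]\times F[1])\to LX(F[n]\times F[1])$ is therefore $(k+1-n)$-connected. Similarly, $I[n]\times F[1]$ is obtained by successively gluing triangles along edges, so $X(I[n]\times F[1])\to LX(I[n]\times F[1])$ is $(k-1)$-connected. The two targets are equivalent, because $(LX)^{F[1]}$ is Segal. Since $k-1\geq k+2-n$, the assertion follows from \rl{adm} (c).

Let now $n=2$. Write $i$ for the vertex $(i,0)$ and $i'$ for $(i,1)$. Then $F[2]\times F[1]$ is obtained from $I[2]\times F[1]$ by attaching the $3$-simplices $011'2'$, $00'1'2'$ and $0122'$, in this order. They are attached along the subcomplexes
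\[
H=012\cup 123,\qquad H=012\cup 023,\qquad H=123\cup 013
\]
of $F[3]$, respectively. Each $H$ is obtained from $I[3]$ by two pushouts of $I[2]\to F[2]$, so $X(H)\to X(I[3])$ is $k$-connected. Since $\varphi_3$ is $(k-1)$-connected, so is $X_3\to X(H)$, by \rl{adm} (c). The map $\theta_2$ is a composition of base changes of these three maps, hence it is $(k-1)$-connected. \qed
\end{Emp}

\subsection{Multisimplicial objects}

\begin{Emp}\label{E:multi}
{\bf Notation.} Let $d\geq 1$ and $X:(\Delta^{op})^d\to\cB$.

(a) For $\bn=(n_1,\ldots,n_d)$ we set $r(\bn):=n_1+\ldots+n_d-d$. If $n_i\geq 2$, we denote by $\varphi^i_{\bn}$ the Segal map in the $i$-th direction with source $X_{\bn}$.

(b) We denote by $L_i$ the functor $L$, applied in the $i$-th direction. We denote by $X\to LX$ the universal map to an object which is Segal in all directions. Since filtered colimits in $\cB$ commute with finite limits, $LX$ is the colimit of the sequence $X\to L_1X\to L_2L_1X\to\ldots$, in which $L_1,\ldots,L_d$ are applied cyclically.
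\end{Emp}

\begin{Thm}\label{T:multi}
(a) If each $\varphi^i_{\bn}$ is $(k+1-r(\bn))$-connected, then each map $X_{\bn}\to(LX)_{\bn}$ is $(k-r(\bn))$-connected.

(b) Let $\cL$ be admissible. Assume that $\varphi^i_{\bn}$ is an equivalence when $\bn$ has a zero entry, and that $\Si^{r(\bn)-1}\varphi^i_{\bn}\in\cL$ otherwise. Then $X_{\bn}\to(LX)_{\bn}$ is an equivalence when $\bn$ has a zero entry, and belongs to $\Si^{-r(\bn)}\cL$ otherwise.
\end{Thm}

\begin{proof}
By \re{multi} (b), it suffices to show that $u:X\to L_iX$ satisfies the conclusion, and that $L_iX$ again satisfies the hypothesis.

Let $\cK_r$ be the class of $(k-r)$-connected maps in case (a), and the class $\Si^{-r}\cL$, $r\geq 0$, in case (b). These admissible classes increase with $r$, and $\Si\cK_{r+1}\subset\cK_r$. In case (b), $u_{\bn}$ is an equivalence whenever $\bn$ has a zero entry, so we only have to consider $\bn$ without zero entries. Put $r:=r(\bn)$. The hypothesis reads $\varphi^j_{\bn}\in\cK_{r-1}$, and the conclusion reads $u_{\bn}\in\cK_r$.

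If $n_i=0$, then $u_{\bn}$ is an equivalence. If $n_i=1$, consider the simplicial object obtained by varying $n_i$. Its $m$-th Segal map belongs to $\cK_{r+m-2}\subset\Si^{-(m-2)}\cK_r$. Thus $u_{\bn}\in\cK_r$ by \rt{yoneda} (b). If $n_i\geq 2$, then $u_{\bn}$ is a composition of $\varphi^i_{\bn}\in\cK_{r-1}$ and base changes of a map from the previous case, which lies in $\cK_{r-n_i+1}$. So $u_{\bn}\in\cK_r$ in all cases.

It remains to treat $\varphi^j_{\bn}(L_iX)$, where $j\neq i$ and $n_j\geq 2$. We have $\varphi^j_{\bn}(L_iX)\circ u_{\bn}=u'\circ\varphi^j_{\bn}(X)$, where $u'$ is an iterated fiber product of the component of $u$ at $n_j=1$ over its component at $n_j=0$. The first of these components lies in $\cK_{r-n_j+1}\subset\cK_{r-1}$. The second one lies in $\cK_{r-n_j}\subset\cK_{r-2}$ in case (a), and is an equivalence in case (b). In both cases its diagonal lies in $\cK_{r-1}$. Hence $u'\in\cK_{r-1}$ by \rl{adm} (d). Since $\Si u_{\bn}\in\cK_{r-1}$, \rl{adm} (b) gives $\varphi^j_{\bn}(L_iX)\in\cK_{r-1}$.
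\end{proof}

\begin{Emp}\label{E:glob}
{\bf The Yoneda map on $d$-morphisms.} Let $\cB=Sp$, and assume that $X$ is {\em globular}, that is, each $X_{n_1,\ldots,n_j,0,\bullet,\ldots,\bullet}$ is constant. Every $L_i$ preserves this property, so $LX$ is a $d$-fold Segal space.

Let $C_j(X):=X_{1,\ldots,1,0,\ldots,0}$, with $j$ entries $1$, be the space of $j$-cells. Set $B_0(X):=\pt$, and let $B_{j+1}(X):=C_j(X)\times_{B_j(X)}C_j(X)$ be the space of parallel pairs of $j$-cells. Here $C_j(X)\to B_j(X)$ takes the source and the target. Consider the map
\[
y_X:C_d(X)\to B_d(X)\times_{B_d(LX)}C_d(LX).
\]
The fibers of $C_d(LX)\to B_d(LX)$ are the spaces of $d$-morphisms in the $(\infty,d)$-category generated by $X$, whose Yoneda embedding is fully faithful by \cite{Hi}. Thus $y_X$ describes the effect of the Yoneda embedding of $X$ on $d$-morphisms. For $d=1$ it is the map of \re{yoneda}.
\end{Emp}

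\begin{Cor}\label{C:multi}
Let $X$ be a globular $d$-fold simplicial space. Then $y_X$ is $k$-connected under the hypothesis of \rt{multi} (a), and $y_X\in\cL$ under the hypothesis of \rt{multi} (b). The first bound is sharp for all $d\geq 1$ and $k\geq 0$.
\end{Cor}

\begin{proof}
In case (b), the map $B_d(X)\to B_d(LX)$ is an equivalence, and the assertion follows. In case (a), each map $C_j(X)\to C_j(LX)$ is $(k+d-j)$-connected. By induction and \rl{adm} (d), each $B_j(X)\to B_j(LX)$ is $(k+d-j+1)$-connected. Now take $j=d$ and apply \rl{adm} (c).

For sharpness, let $A$ be the $(d-1)$-fold bar construction of the simplicial abelian group $K(\bZ,k)$, so that $A_{\mathbf m}=K(\bZ,k)^{m_1\cdots m_{d-1}}$. Define $X$ by $X_{\mathbf m,\bullet}:=R_{1,A_{\mathbf m}}$. Then $X_{\bn}=\pt$ whenever $\bn$ has a zero entry. Moreover, $X$ is Segal in the first $d-1$ directions, and its Segal maps in the last direction are $k$-connected. So $X$ is globular and satisfies the hypothesis of \rt{multi} (a). By \rl{label}, we have $L_dX\simeq\pt$. Hence $y_X$ is the map $K(\bZ,k)\to\pt$, which is not $(k+1)$-connected.
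\end{proof}

\end{document}
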